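\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\Y{\mathcal{Y}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\vu{\mathbf{u}}
\def\vw{\mathbf{w}}
\def\one{\mathbf{1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title[Ramsey goodness of the cube]{A polynomial bound for the Ramsey goodness of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ramsey number $r(K_s,Q_n)$ is the least $N$ for which every red-blue colouring of $E(K_N)$ has a blue $K_s$ or a red $n$-dimensional hypercube. Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan answered a question of Burr and Erd\H{o}s by proving that $r(K_s,Q_n) = (s-1)(2^n-1)+1$ once $n$ exceeds a tower of height about $s^{2s}$, and they asked how large $n$ really needs to be. We prove that for large $s$ it suffices to take $n \ge s^{30}$, which is best possible up to the value of the exponent. More generally, for large $n$ we determine $r(H,Q_n)$ for every graph $H$ with at most $n^{1/30}$ vertices.
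\end{abstract}

\maketitle

\section{Introduction}

In 1983, Burr and Erd\H{o}s~\cite{BE} asked whether hypercubes are Ramsey good with respect to cliques. The answer is now known to be yes, but the proof applies only when the dimension of the cube is a tower-type function of the size of the clique. In this paper we show that the true dependence is polynomial.

Given graphs $H$ and $F$, the \emph{Ramsey number} $r(H,F)$ is the least $N$ for which every red-blue colouring of $E(K_N)$ has a blue $H$ or a red $F$. Let $\sigma(H)$ be the smallest possible size of a colour class in a proper $\chi(H)$-colouring of $H$. Burr~\cite{Burr} observed that if $F$ is connected and $v(F) \ge \sigma(H)$, then
\begin{equation}\label{eq:burr}
r(H,F) \, \ge \, \big( \chi(H) - 1 \big)\big( v(F) - 1 \big) + \sigma(H).
\end{equation}
His colouring consists of $\chi(H)-1$ red cliques of order $v(F)-1$ and one of order $\sigma(H)-1$, with blue edges between them. When equality holds, $F$ is called \emph{$H$-good}. Chv\'atal~\cite{Ch} proved that trees are $K_s$-good. Large classes of sparse graphs with poor expansion were shown to be good by Nikiforov and Rousseau~\cite{NR} and by Allen, Brightwell and Skokan~\cite{ABS}.

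These results do not cover the hypercube $Q_n$, in which two vertices of $\{0,1\}^n$ are adjacent if they differ in a single coordinate. Conlon, Fox, Lee and Sudakov~\cite{CFLS} proved that $r(K_s,Q_n) = O_s(2^n)$. Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan then showed~\cite{FGMSS1} that $r(K_3,Q_n) = (1+o(1))2^{n+1}$, and later~\cite{FGMSS2} that $Q_n$ is $H$-good for each fixed $H$ and all large $n$. Let $n_0(s)$ be the least integer such that $Q_n$ is $K_s$-good for all $n \ge n_0(s)$. The proof in~\cite{FGMSS2} bounds $n_0(s)$ by a tower of height about $s^{2s}$, and its authors raised the problem of determining this function. We know of no subsequent improvement. There has been major recent progress on neighbouring problems: OpenAI~\cite{OAI} proved that $r(Q_n,Q_n) = O(2^n)$, and a general theorem of Dragani\'c and Sudakov~\cite{DS} gives $r(H,Q_n) \le 2^{n+1} r(H,K_{4n})^2$. Neither statement gives goodness. Our main theorem is the following.

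\begin{thm}\label{thm:main}
Let $n$ be sufficiently large. Then
\[
r(H,Q_n) \, = \, \big( \chi(H) - 1 \big)\big( 2^n - 1 \big) + \sigma(H)
\]
for every graph $H$ with at most $n^{1/30}$ vertices. In particular, $r(K_s,Q_n) = (s-1)(2^n-1)+1$ for every $s \le n^{1/30}$.
\end{thm}

A random colouring shows that the conclusion fails for cliques of order about $15n$, so the theorem determines $\log n_0(s)$ up to a constant factor.

\begin{cor}\label{cor:threshold}
If $s$ is sufficiently large, then $s/15 \le n_0(s) \le s^{30}$.
\end{cor}

We have not optimized the exponent $30$, and we do not know its correct value. Theorem~\ref{thm:main} will be deduced from the following embedding theorem. It says that, in the absence of a large blue clique, a small proportion of vertices of red degree slightly above $2^n$ forces a red cube.

\begin{thm}\label{thm:degree}
Let $n$ be sufficiently large, and set $t = \lfloor n^{1/30} \rfloor$ and $\eps = t^{-3}$. Let $G$ be a two-coloured complete graph on at most $t2^n$ vertices with no blue $K_t$. If at least $\eps 2^n$ vertices have red degree at least $(1+3\eps)2^n$, then $G$ contains a red $Q_n$.
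\end{thm}

Let us outline the proof. We write $Q_n = Q_m \times Q_{n-m}$, where $m$ is a small power of $t$ compared with $n$, and cut $Q_m$ into many cells by taking majority votes in disjoint blocks of coordinates. The walls between the cells form a small set, the \emph{skeleton} (Section~\ref{sec:skeleton}). Each cell chooses a random red neighbour of one fixed vertex of high degree, and is embedded greedily in an almost entirely red set containing that neighbour. A wall vertex which sees $j+1$ cells needs a common red neighbour of $j+1$ random vertices. This may crowd such vertices together by a factor exponential in $j$, but their number decays at a faster exponential rate.

The difficulty is that a vertex of $Q_n$ has $n$ neighbours, while the red density may be only $1/t$, so we cannot rely on common neighbourhoods in all $n$ directions. We therefore use them only within the copies of $Q_m$. By repeatedly redrawing vertices from their conditional distributions, we obtain a random map of the skeleton such that two independent copies of it are joined by a mostly red matching (Section~\ref{sec:scheme}). In Section~\ref{sec:embed} we show that such a random map can be turned into an embedding. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:degree}, and deduces Theorem~\ref{thm:main} by a stability argument.

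Several ingredients come from earlier work. Almost red sets, the thinness of the middle layers of the cube, and a final stability argument are all used in~\cite{FGMSS2}, building on~\cite{ABS,CFLS,FGMSS1}. The fixed vertex is found by dependent random choice (see~\cite{FS}). Using a hidden vertex to certify that a common neighbourhood is large is central to~\cite{DS} and, in the language of conditional distributions, to~\cite{OAI}. In particular, Lemmas~\ref{lem:loads} and~\ref{lem:redraw} below are close relatives of the `scattered moments' and `gated posterior' lemmas of~\cite{OAI}, and that paper also constructs injective samplers with a purpose similar to that of Section~\ref{sec:embed}. We prove the versions we need, and use no result of~\cite{DS} or~\cite{OAI}.

\medskip
\noindent \textbf{Notation:} Throughout, $G$ is a two-coloured complete graph on a set $V$ of $N$ vertices, where $2^n \le N \le t2^n$, and $G_R$ is its red graph. We write $N_R(v)$ and $N_B(v)$ for red and blue neighbourhoods, and $N_R(\vu)$ for the common red neighbourhood of the entries of a tuple $\vu$. Logarithms are to base $2$, and $n$ is always sufficiently large. With $t$ and $\eps$ as in Theorem~\ref{thm:degree}, we fix
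\[
k = 20t, \quad D = t^4 \lceil \log t \rceil^2, \quad b = 2t^{20}+1, \quad m = Db, \quad \delta = \frac{8D}{\sqrt{b}}, \quad \gamma = n^{-2k}.
\]
Note that $t^{30} \le n \le t^{31}$, and that
\begin{equation}\label{eq:params}
\delta = o(t^{-5}), \qquad kmD = o(n) \qquad \text{and} \qquad \delta^{k-1} (2t)^{k+1} n^{2t} = o(1).
\end{equation}

\section{Some probabilistic tools}\label{sec:tools}

Consider a collection of independent random variables and a finite index set $I$. Suppose that each $i \in I$ is assigned a set of these variables, called its \emph{scope}, and that each scope meets at most $\Delta$ of the scopes (including itself). A family of events and random variables is \emph{$\Delta$-local} if those with index $i$ are determined by the scope of $i$. We use the Local Lemma of Erd\H{o}s and Lov\'asz~\cite{EL} together with the standard bound on the conditional distribution, see Haeupler, Saha and Srinivasan~\cite{HSS}.

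\begin{lemma}[Local Lemma]\label{lem:LLL}
Let $(E_i)_{i \in I}$ be $\Delta$-local events of probability at most $q$, where $4q\Delta \le 1$. Then the event $\E$ that no $E_i$ occurs has positive probability. Moreover, if $Z \ge 0$ is determined by the union of $p$ scopes, then $\Ex[Z \mid \E] \le (1 - 2q\Delta)^{-p} \, \Ex[Z]$.
\end{lemma}

This is the usual statement with every weight equal to $2q$, applied to the level sets of $Z$, since $(1-2q)^\Delta \ge 1 - 2q\Delta$. It allows us to avoid bad events while also controlling many sums.

\begin{lemma}\label{lem:loads}
Let $|\V| \le 4^n$, and let events $E_i$ and random variables $Z_i(v) \in [0,\beta]$, for $i \in I$ and $v \in \V$, form a $\Delta$-local family. Set $Z(v) = \sum_i Z_i(v)$. Suppose that
\[
\Pr(E_i) \le \frac{1}{n\Delta}, \qquad \beta \le \frac{1}{n^4 \Delta} \qquad \text{and} \qquad \Ex Z(v) \le 1
\]
for all $i$ and $v$. Then, with positive probability, no $E_i$ occurs and $Z(v) \le \Ex Z(v) + 5/n$ for every $v \in \V$.
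\end{lemma}

\begin{proof}
Fix $v$, omit it from the notation, and set $p = n^3$. A product of fewer than $p$ of the $Z_i$ is independent of $Z_j$ for all but at most $p\Delta$ indices $j$. Expanding $Z^p$ one factor at a time therefore gives $\Ex[Z^p] \le (\Ex Z + p\Delta\beta)^p \le (\Ex Z + 1/n)^p$. We apply Lemma~\ref{lem:LLL} to each term of the expansion, and then use Markov's inequality:
\[
\Pr\big( Z > \Ex Z + 5/n \,\big|\, \E \big) \le \bigg( \frac{\Ex Z + 1/n}{(1 - 2/n)(\Ex Z + 5/n)} \bigg)^p \le \Big( 1 - \frac1n \Big)^p \le e^{-n^2}.
\]
A union bound over $\V$ finishes the proof.
\end{proof}

By a \emph{measure} we mean a function $\mu \colon V \to [0,1]$ of mass $|\mu| = \sum_v \mu(v) \le 1$. A \emph{sample} from $\mu$ equals $v$ with probability $\mu(v)$, and \emph{fails} with probability $1 - |\mu|$. A tuple fails if one of its entries does. A \emph{kernel} is a family of measures $\kappa(\cdot \mid y)$, and we set $\kappa(\cdot \mid Y) = 0$ when $Y$ fails. We also write
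\[
e_B(\mu,\nu) = \sum_{v \in V} \mu(v) \, \nu\big( N_B(v) \big).
\]
The next lemma lets us redraw a random vertex, given some information about it, from a measure all of whose values are small.

\begin{lemma}\label{lem:redraw}
Let $X$ and $Y$ be random variables, which may fail, with values in $V$ and in a finite set $\Y$. Suppose that $\Pr(X = v, Y = y) \le g(y)\pi(y)$ for all $v \in V$ and $y \in \Y$, where $g > 0$ and $\pi$ is a probability distribution on $\Y$. Given $\alpha > 0$, set
\[
\kappa(v \mid y) = \min\big\{ \Pr(X = v \mid Y = y), \; g(y)/\alpha \big\},
\]
with $\kappa(\cdot \mid y) = 0$ if $\Pr(Y = y) = 0$. Then a sample $X'$ from $\kappa(\cdot \mid Y)$ satisfies
\[
\Pr(X' = v) \le \Pr(X = v) \ \text{ for all } v \in V, \qquad \Pr(X' \text{ fails}) \le \Pr\big( (X,Y) \text{ fails} \big) + \alpha.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\kappa(v \mid y) \le \Pr(X = v \mid Y = y)$. Equality holds here for every $v$ unless $\Pr(Y = y) \le \alpha \pi(y)$, and such values $y$ have total probability at most $\alpha$. This gives the second bound.
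\end{proof}

\section{The skeleton of the cube}\label{sec:skeleton}

In this section we define the skeleton, and attach to each of its vertices a \emph{type} which records its position relative to nearby walls.

Divide the coordinates of $Q_m$ into $D$ blocks of length $b$. For $x \in Q_m$, let $z_i(x)$ be the number of ones in the $i$th block, minus $b/2$. Since $b$ is odd, $z(x)$ lies in $\Lambda = (\mathbb{Z} + \frac12)^D$. For $z \in \Lambda$ and an integer $\ell \ge 0$, let $[z]_\ell$ be obtained by moving each coordinate to the nearest point of $[-\ell - \frac12, \ell + \frac12]$, and set
\[
j_\ell(z) = \big| \{ i : |z_i| < \ell \} \big|.
\]
We abbreviate $j_\ell(z(x))$ to $j_\ell(x)$, and call $c(x) = [z(x)]_0$ the \emph{cell} of $x$. There are $2^D$ cells, each containing $2^{m-D}$ vertices. For a uniformly random $x$, the $z_i(x)$ are independent, and each takes any given value with probability at most $b^{-1/2}$. Hence, for every $j \ge 1$,
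\begin{equation}\label{eq:thin}
\big| \{ x \in Q_m : j_4(x) \ge j \} \big| \, \le \, \delta^j 2^m.
\end{equation}
A vertex of a cube is \emph{even} or \emph{odd} according to its number of ones.

\begin{defn}
An even vertex $x \in Q_m$ is \emph{deep} if $j_4(x) \ge k$. The \emph{zone} of an even vertex $x$ is the symbol $*$ if $x$ is deep, and is $c(x)$ otherwise. An odd vertex whose neighbours all have the same zone is also given that zone. The \emph{skeleton} $S \subset Q_m$ consists of the remaining odd vertices, together with those of their neighbours which are not deep. An odd vertex of $S$ has \emph{flag} $1$ if it has a deep neighbour, and flag $0$ otherwise.
\end{defn}

\begin{lemma}\label{lem:skeleton}
Every $x \in S$ has $1 \le j_4(x) \le k$. A vertex with flag $0$ has $j_1(x) \ge 1$, and a vertex with flag $1$ or zone $*$ has $j_4(x) \ge k-1$. A vertex whose zone is a cell lies in that cell.
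\end{lemma}

\begin{proof}
Along an edge of $Q_m$, a single $z_i$ changes by one. So a neighbour of a deep vertex has $j_4 \ge k-1$. An odd vertex of $S$ has a neighbour which is not deep, and so has $j_4 \le k$. A vertex with flag $0$ has neighbours in two cells, so it has $j_1 \ge 1$. It follows that every vertex of $S$ has $j_4 \ge 1$. Finally, for each $i$ an odd vertex has a neighbour with the same value of $z_i$, which gives the last assertion.
\end{proof}

\begin{defn}
Let $0 \le \ell \le 4$. A \emph{type of order $\ell$} is a vector $\theta \in \Lambda$ with $[\theta]_\ell = \theta$ and $j_\ell(\theta) \le k$, together with a flag in $\{0,1\}$ if $\ell$ is odd. We write $\T_\ell$ for the set of these types, and regard $\T_0,\ldots,\T_4$ as disjoint. Thus $\T_0$ is the set of cells. Let $\theta \in \T_\ell$.
\begin{itemize}
\item The \emph{cell} of $\theta$ is $c(\theta) = [\theta]_0$.
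\item If $\ell \ge 1$, the set $P(\theta)$ of \emph{parents} of $\theta$ consists of all types in $\T_{\ell-1}$, regardless of flag, whose vector is $[z]_{\ell-1}$ for some $z \in \Lambda$ with $\|z - \theta\|_1 \le 1$. The \emph{ancestors} of $\theta$ are $\theta$, its parents, their parents, and so on.
\item If $\ell \ge 2$, then $\theta^- \in \T_{\ell-2}$ has vector $[\theta]_{\ell-2}$ and the same flag (if any) as $\theta$.
\end{itemize}
The type $\theta(x)$ of $x \in S$ is $[z(x)]_4 \in \T_4$ if $x$ is even. If $x$ is odd, it is $[z(x)]_3 \in \T_3$, with the flag of $x$.
\end{defn}

\begin{lemma}\label{lem:types}
Types have the following properties.
\begin{itemize}
\item[$(a)$] Each type has at most $4k+2$ parents, and $\omega \in \T_1$ has exactly $j_1(\omega)+1$.
\item[$(b)$] If $\theta$ has order at least $2$, then $\theta^-$ is a parent of every parent of $\theta$.
\item[$(c)$] If $x,x' \in S$ are adjacent and $x$ is even, then $\theta(x') \in P(\theta(x))$.
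\item[$(d)$] Each type shares an ancestor with at most $n^k$ types.
\end{itemize}
\end{lemma}

\begin{proof}
For $\ell \ge 1$, set $R_\ell(z) = \{ [z']_{\ell-1} : z' \in \Lambda, \ \|z' - z\|_1 \le 1 \}$. Changing a coordinate with $|z_i| > \ell$ by one does not affect $[z]_{\ell-1}$. Hence $R_\ell(z) = R_\ell([z]_\ell)$ and $|R_\ell(z)| \le 2j_\ell(z)+1$. Moreover $|R_1(z)| = j_1(z)+1$, and every member of $R_\ell(z)$ has $j_{\ell-1} \le j_\ell(z)$. This gives~$(a)$ and~$(c)$. For~$(b)$, a parent of $\theta \in \T_\ell$ has vector $[z]_{\ell-1}$ with $\|z - \theta\|_1 \le 1$, and $[\theta]_{\ell-2} \in R_{\ell-1}(z) = R_{\ell-1}([z]_{\ell-1})$.

For~$(d)$, the cells of two types with a common ancestor differ in at most $8$ coordinates. At most $7(4D+1)^k$ types have a given cell, and $7(D+1)^8(4D+1)^k \le n^k$.
\end{proof}

\section{An embedding lemma for the skeleton}\label{sec:embed}

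We now describe a structure in $G$ which suffices to embed the subgraph of $Q_n$ induced by $S \times Q_{n-m}$. Blue cliques play no role in this section.

\begin{defn}\label{def:scheme}
Suppose we are given a measure $\nu_\tau$ for each $\tau \in \T_2$, and a kernel $\kappa_\rho(\cdot \mid \vu)$, where $\vu \in V^{P(\rho)}$, for each $\rho \in \T_3$. For $\rho \in \T_3$ set $\nu_\rho = \Ex\, \kappa_\rho(\cdot \mid \vu)$, where the $u_\tau$ are independent samples from the $\nu_\tau$. For $\theta \in \T_4$ set $\nu_\theta = \nu_{\theta^-}$. We call this a \emph{scheme} if:
\begin{itemize}
\item[$(a)$] each $\kappa_\rho(\cdot \mid \vu)$ is supported in $N_R(\vu)$;
\item[$(b)$] all values of the $\nu_\tau$ and the $\kappa_\rho$ are at most $2^D/N$;
\item[$(c)$] $|\nu_\theta| \ge 1 - \gamma$ and $e_B(\nu_\theta,\nu_\theta) \le \gamma$ for every $\theta \in \T_2 \cup \T_3$.
\end{itemize}
The \emph{load} of the scheme at $v \in V$ is $\lambda(v) = 2^{n-m} \sum_{x \in S} \nu_{\theta(x)}(v)$.
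\end{defn}

\begin{prop}\label{prop:embed}
Suppose that $G$ has a scheme with $\lambda(v) \le 1/10$ for all $v$. Let $\A$ be a family of at most $N$ subsets of $V$, each of size at least $2^{0.9n}$. Then there is an embedding $\varphi$ of $Q_n[S \times Q_{n-m}]$ into $G_R$ such that $\varphi(x,y)$ always lies in the support of $\nu_{\theta(x)}$, and the image of $\varphi$ contains at most
\[
\Big( 4 \max_{v \in A} \lambda(v) + \frac{22}{n} \Big) |A|
\]
vertices of each $A \in \A$.
\end{prop}

The proof has two parts. We first find, for each layer $S \times \{y\}$, measures from which the odd vertices can be drawn independently while leaving many choices for the even ones. We then embed the layers one at a time, reweighting the unused vertices so that these measures behave almost as if nothing had been used. Throughout this section, set
\[
a = 2^{-0.9n} \qquad \text{and} \qquad h = (4k+2)m.
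\]

\begin{lemma}\label{lem:layers}
Given a scheme as in Proposition~\ref{prop:embed}, there exist
\begin{itemize}
\item measures $\mu_{\rho,y}$ supported in the support of $\nu_\rho$, for $\rho \in \T_3$ and $y \in Q_{n-m}$, and
\item kernels $\kappa_\theta(\cdot \mid \vw)$ supported in both $N_R(\vw)$ and the support of $\nu_\theta$, for $\theta \in \T_4$ and $\vw \in V^{P(\theta) \times [m]}$,
\end{itemize}
all with values at most $a$, such that the following holds. For $\theta \in \T_4$ set $\mu_{\theta,y} = \Ex\, \kappa_\theta(\cdot \mid \vw)$, where the $w_{\rho,i}$ are independent samples from the $\mu_{\rho,y}$. Then
\begin{equation}\label{eq:layers}
|\mu_{\theta,y}| \ge 1 - n^{-10} \qquad \text{and} \qquad e_B(\mu_{\theta,y},\mu_{\theta,y'}) \le n^{-10}
\end{equation}
for all $\theta \in \T_3 \cup \T_4$ and all adjacent $y,y' \in Q_{n-m}$, and for every $v \in V$,
\begin{equation}\label{eq:layerload}
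\sum_{y} \sum_{x \in S} \mu_{\theta(x),y}(v) \, \le \, \lambda(v) + 5/n.
\end{equation}
\end{lemma}

\begin{proof}
Take independent samples $u_\tau$ from $\nu_\tau$, for $\tau \in \T_2$, and let $\mu_\rho = \kappa_\rho\big(\cdot \mid (u_\tau)_{\tau \in P(\rho)}\big)$. Fix $\theta \in \T_4$. Given the $u_\tau$, let $\vw$ consist of $m$ independent samples from $\mu_\rho$ for each $\rho \in P(\theta)$. If $\vw$ has $h' \le h$ entries, then each value of $(u_{\theta^-},\vw)$ has probability at most $(2^D/N)^{h'+1}$. We may therefore apply Lemma~\ref{lem:redraw} with $X = u_{\theta^-}$, $Y = \vw$, $\pi$ uniform, $g = 2^{D(h+1)}/N$ and $\alpha = \gamma$. Let $\kappa_\theta$ be the resulting kernel.

The values of $\kappa_\theta$ are at most $2^{o(n)}/N \le a$, by~\eqref{eq:params}. By Lemma~\ref{lem:types}$(b)$, every entry of $\vw$ is a red neighbour of $u_{\theta^-}$, so $\kappa_\theta$ has the required support. Let $\mu_\theta$ be the conditional expectation of $\kappa_\theta(\cdot \mid \vw)$ given the $u_\tau$. For every $\theta \in \T_3 \cup \T_4$, we now have
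\[
\Ex\, \mu_\theta(v) \le \nu_\theta(v) \ \text{ for all } v, \qquad \text{and} \qquad \Ex\big[ 1 - |\mu_\theta| \big] \le (h+2)\gamma \le n\gamma.
\]

Take an independent copy $(u_{\tau,y})$ of $(u_\tau)$ for each $y \in Q_{n-m}$, and let $\mu_{\theta,y}$ be the corresponding measures. If $y \ne y'$, then $\Ex\, e_B(\mu_{\theta,y},\mu_{\theta,y'}) \le e_B(\nu_\theta,\nu_\theta) \le \gamma$. Let $E_{\theta,y}$ be the event that~\eqref{eq:layers} is false for some neighbour $y'$ of $y$. By Markov's inequality, $\Pr(E_{\theta,y}) \le 2n^{11}\gamma$. Set
\[
Z_{\theta,y}(v) = |\{ x \in S : \theta(x) = \theta \}| \cdot \mu_{\theta,y}(v) \le 2^m a.
\]
The scope of $(\theta,y)$ consists of the $u_{\tau,y'}$ for which $\tau$ is an ancestor of $\theta$, and $y'$ is equal or adjacent to $y$. By Lemma~\ref{lem:types}$(d)$ this family is $n^{k+2}$-local, so Lemma~\ref{lem:loads} gives an outcome satisfying~\eqref{eq:layers} and~\eqref{eq:layerload}. This outcome has positive probability, so each $\mu_{\rho,y}$ is supported in the support of $\nu_\rho$.
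\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Fix the measures and kernels given by Lemma~\ref{lem:layers}, and write $\mu_{x,y} = \mu_{\theta(x),y}$. Let $\F$ consist of all the measures $\mu_{\rho,y}$ ($\rho \in \T_3$), $\kappa_\theta(\cdot \mid \vw)$ ($\theta \in \T_4$) and $\one_A/|A|$ ($A \in \A$), together with all functions
\begin{equation}\label{eq:tests}
u \, \mapsto \, \mu_{\rho,y}(u) \, \kappa_\theta(v \mid \vw) / a,
\end{equation}
where $u$ is one entry of $\vw$, and $v$ and the other entries are fixed. Every $f \in \F$ is a measure with values at most $a$, and $|\F| = 2^{O(n^2)}$.

Set $\zeta = 2^{-0.3n}$, and call $M \colon V \to [0,2]$ \emph{balanced} if
\[
\Big| \sum_{v \in V} f(v) \big( M(v) - 1 \big) \Big| \le \zeta \qquad \text{for every } f \in \F.
\]
If $M$ is balanced and $f \in \F$, then $\tilde f = (1-\zeta)Mf$ is a measure, $\tilde f \le 2f$, and the masses of $f$ and $\tilde f$ differ by at most $2\zeta$.

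Say that $v$ is \emph{risky} for $(x,y)$ if $\mu_{x,y'}(N_B(v)) > n^{-5}$ for some neighbour $y'$ of $y$. We embed the layers in any order, never using an image which is risky for the vertex concerned. We maintain a function $M$, initially equal to $1$, which vanishes on the used vertices, and we stop if $M$ ceases to be balanced. Suppose that $M$ is balanced and that the next layer is $S \times \{y\}$.

\medskip
\noindent \textbf{Step 1: A random map of the layer.} For each odd $x \in S$, let $\xi(x)$ be an independent sample from $\tilde\mu_{x,y}$. For each even $x \in S$, of type $\theta$ say, form a tuple $\vw^x$ indexed by $P(\theta) \times [m]$ as follows. If the neighbour $x'$ of $x$ in direction $i$ lies in $S$, then the entry indexed by $(\theta(x'),i)$ is $\xi(x')$; this makes sense by Lemma~\ref{lem:types}$(c)$. Each remaining entry, indexed by $(\rho,i)$ say, is a fresh sample from $\tilde\mu_{\rho,y}$. Let $\xi(x)$ be a sample from $\tilde\kappa_\theta(\cdot \mid \vw^x)$, drawn using fresh randomness.

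The entries of $\vw^x$ are independent. Replace their laws $\tilde\mu_{\rho,y}$ by $\mu_{\rho,y}$ one at a time. Since the functions~\eqref{eq:tests} belong to $\F$, each replacement changes $\Ex\,\kappa_\theta(v \mid \vw^x)$ by at most $2a\zeta$. Thus
\[
\big| \Ex\, \kappa_\theta(v \mid \vw^x) - \mu_{x,y}(v) \big| \le 2ha\zeta \le 2^{-1.1n}.
\]
It follows that, for every $x \in S$ and $v \in V$,
\begin{equation}\label{eq:marginal}
\Pr\big( \xi(x) = v \big) \le 2\big( \mu_{x,y}(v) + 2^{-1.1n} \big),
\end{equation}
and that $\xi(x)$ fails with probability at most $n^{-10} + 2\zeta + 2^{-1.1n}N$.

\medskip
\noindent \textbf{Step 2: Removing the defects.} Let $F_x$ consist of the vertices which are risky for $(x,y)$, and the blue neighbours of $\varphi(x,y')$ for all earlier $y'$ adjacent to $y$. The former set has $\mu_{x,y}$-measure at most $n^{-4}$, by~\eqref{eq:layers} and Markov's inequality. So does the latter, since no earlier image was risky. Hence the event $E_x$ that $\xi(x)$ fails or lies in $F_x$ has probability at most $5n^{-4}$.

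Take the scope of $x$ to be the randomness used to generate $\xi(x)$. Two scopes meet only if the vertices are at distance at most $2$, so Lemma~\ref{lem:LLL} applies with $\Delta = n^2$. Two given vertices of $S$ receive the same image with probability at most $2a$, since the later one is drawn from a measure with values at most $2a$. So, given that no $E_x$ occurs, $\xi$ is injective with probability at least $1 - 4^{m+1}a = 1 - o(1)$.

We choose $\varphi(\cdot,y)$ according to the law of $\xi$, conditioned on being injective and avoiding every $E_x$. No used vertex is chosen, as $M$ vanishes there. Edges within the layer are red because of the support of $\kappa_\theta$, and edges to earlier layers are red by the definition of $F_x$.

Let $q_y(v)$ be the probability, given the past, that $v$ is used in this layer. By Lemma~\ref{lem:LLL}, the conditioning at most doubles the probabilities in~\eqref{eq:marginal}. By~\eqref{eq:layerload}, it follows that in every run of the process
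\begin{equation}\label{eq:qsum}
\sum_y q_y(v) \, \le \, 4 \sum_y \sum_{x \in S} \big( \mu_{x,y}(v) + 2^{-1.1n} \big) \, \le \, 4\lambda(v) + \frac{21}{n} \, \le \, \frac12.
\end{equation}

\medskip
\noindent \textbf{Step 3: Reweighting.} Replace $M(v)$ by $0$ if $v$ has just been used, and by $M(v)/(1 - q_y(v))$ otherwise. Then each $M(v)$ is a martingale, and by~\eqref{eq:qsum} we always have
\begin{equation}\label{eq:Mbound}
M(v) \le \big( 1 - 4\lambda(v) - 21/n \big)^{-1} \le 2.
\end{equation}
A layer uses at most $2^m$ vertices, so $\sum_v q_y(v) \le 2^m$. For $f \in \F$, the martingale $\sum_v f(v)M(v)$ therefore changes in one step by at most
\[
a \Big( 2 \cdot 2^m + 4 \sum_v q_y(v) \Big) \le 6a2^m.
\]
There are at most $2^{n-m}$ steps. By Azuma's inequality, the probability that this martingale ends more than $\zeta$ away from its initial value is at most $2\exp( -2^{0.2n - m}/72 )$, which is less than $1/|\F|$. So with positive probability every layer is embedded and the final function $M$ is balanced.

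In this case $\sum_{v \in A} M(v) \ge (1-\zeta)|A|$ for each $A \in \A$. By~\eqref{eq:Mbound}, at least $(1-\zeta)(1 - 4\max_A \lambda - 21/n)|A|$ vertices of $A$ are unused, as required.
\end{proof}

\section{Finding a scheme in a colouring with no large blue clique}\label{sec:scheme}

A non-empty set $A \subset V$ is \emph{$\eta$-sparse} if $|N_B(v) \cap A| \le \eta|A|$ for every $v \in A$. In this section we assume that $G$ satisfies the hypotheses of Theorem~\ref{thm:degree}, and fix a set $W$ of $\lceil \eps 2^n \rceil$ vertices of red degree at least $(1+3\eps)2^n$. We shall find a scheme, together with a sparse set for each zone.

\begin{prop}\label{prop:scheme}
There exist a scheme, a set $A_* \subset W$, and a set $A_c \subset V \setminus W$ for each cell $c$, with the following properties.
\begin{itemize}
\item[$(a)$] These sets are $n^{-2}$-sparse and have size at least $2^{0.9n}$, and any two of them are equal or disjoint. Moreover, $|A_*| \ge n^{-2t}2^n$.
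\item[$(b)$] For each set $A$, at most $(1 - \eps/2)2^{D-n}|A|$ cells $c$ have $A_c = A$.
\item[$(c)$] The measure $\nu_\theta$ is supported in $A_{c(\theta)}$ if $\theta \in \T_4$, and in $A_*$ if $\theta \in \T_3$ has flag $1$.
\item[$(d)$] The load is at most $1/10$ on $W$, and at most $2\delta$ on $V \setminus W$.
\end{itemize}
\end{prop}

We shall choose a random vertex for each type of order $0$, $1$, $2$ and $3$ in turn, always joined in red to the vertices chosen for its parents. In the last two rounds, the vertex for $\theta$ is a redrawn copy of the vertex for $\theta^-$, lying in the same part of a partition of $V$ into very sparse sets. The important point is that its density relative to this part has a bound which does not depend on the partition. We can therefore take the parts sparse enough to compensate for that bound. Freezing the first two rounds will then give the scheme.

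We begin with the partition, which comes from a standard observation (see~\cite[Section~3]{FGMSS2}).

\begin{lemma}\label{lem:sparse}
Let $X \subset V$ and $0 < \eta < 1$. Then $X$ can be partitioned into $\eta$-sparse sets so that the parts of size less than $\eta^{t-1}|X|$ cover at most $\eta|X|$ vertices.
\end{lemma}

\begin{proof}
If a non-empty set $Y$ is not $\eta$-sparse, replace it by a set $N_B(v) \cap Y$ of size greater than $\eta|Y|$, where $v \in Y$. As there is no blue $K_t$, this can be done at most $t-2$ times in succession. So $Y$ has an $\eta$-sparse subset of size at least $\eta^{t-2}|Y|$. Now remove such subsets from $X$ until nothing is left.
\end{proof}

Next we choose the neighbourhood over which the cells will be spread.

\begin{lemma}\label{lem:drc}
There exist $U \subset V \setminus W$ and $W_1 \subset W_0 \subset W$ such that $W_1$ is $n^{-2}$-sparse,
\[
|U| \ge (1+\eps)2^n, \qquad |W_0| \ge \eps 2^{n-1}, \qquad |W_1| \ge n^{-2t}N,
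\]
and for all $j \ge 1$ and $i \in \{0,1\}$, a uniformly random $\vu \in U^j$ satisfies
\begin{equation}\label{eq:drc}
\Ex \bigg[ \frac{1}{|W_i \cap N_R(\vu)|} \bigg] \le \frac{2(2t)^j}{|W_i|}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sparse} to $W$ with $\eta = n^{-2}$, and let $W_0$ be the union of the parts of size at least $n^{-2t+2}|W| \ge n^{-2t}N$. For $v \in W_0$, let $W(v)$ be its part, and set $U_v = N_R(v) \setminus W$. Then $|U_v| \ge (1+\eps)2^n \ge N/t$. For $v \in B \subset W_0$, let $f_j(v,B)$ be the average of $|B|/|B \cap N_R(\vu)|$ over $\vu \in U_v^j$; the denominator is positive since $v \in N_R(\vu)$. We have
\[
\sum_{v \in B} f_j(v,B) \le \Big( \frac{t}{N} \Big)^j \sum_{\vu \in V^j} \; \sum_{v \in B \cap N_R(\vu)} \frac{|B|}{|B \cap N_R(\vu)|} \le t^j|B|.
\]
Apply this to $W_0$ and to each of its parts. It follows that the average over $v \in W_0$ of
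\[
\sum_{j \ge 1} (2t)^{-j} \Big( f_j(v,W_0) + f_j\big(v,W(v)\big) \Big)
\]
is at most $2$. Choose $v$ for which this sum is at most $2$, and set $U = U_v$ and $W_1 = W(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
Take $U$, $W_0$ and $W_1$ from Lemma~\ref{lem:drc}, and set
\[
K_1 = n^{10k}, \qquad K_2 = tK_1^{4k+2}\gamma^{-3}, \qquad K_3 = K_1K_2^{4k+2}\gamma^{-3} \qquad \text{and} \qquad \eta = \gamma/K_3.
\]
Since $\log K_3 = O(t^3 \log t)$, we have
\begin{equation}\label{eq:K}
K_3 \eta^{-t} = 2^{O(t^4 \log t)} \le 2^{D/2}.
\end{equation}
Partition each of $W$ and $V \setminus W$ into $\eta$-sparse sets using Lemma~\ref{lem:sparse}, and let $A(v)$ be the part containing $v$. Call a part \emph{small} if it has fewer than $\eta^tN$ vertices. Both $W$ and $V \setminus W$ have at least $\eta N$ vertices, so the small parts cover at most $\eta N$ vertices.

\medskip
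\noindent \textbf{Step 1: Types of order $0$ and $1$.} For each cell $c$, choose $X_c \in U$ independently and uniformly. Given these vertices, choose the $X_\omega$ for $\omega \in \T_1$ independently as follows. If $\omega$ has flag $i$, then $X_\omega$ is uniform in
\[
W_i \cap N_R\big( (X_c)_{c \in P(\omega)} \big),
\]
except that $X_\omega$ fails if this set has fewer than $N/K_1$ elements. By~\eqref{eq:drc} and Lemma~\ref{lem:types}$(a)$,
\begin{equation}\label{eq:omega}
\Pr(X_\omega = v) \le \frac{2(2t)^{j_1(\omega)+1}}{|W_i|} \cdot \one[v \in W_i].
\end{equation}
By Markov's inequality, $X_\omega$ fails with probability at most $2(2t)^{k+1}n^{2t}/K_1 \le \gamma^3$. Let $\Omega$ denote the outcome of this step.

\medskip
\noindent \textbf{Step 2: Types of order $2$ and $3$.} First for $\theta \in \T_2$, and then for $\theta \in \T_3$, we apply Lemma~\ref{lem:redraw} with $\alpha = \gamma^3$ to
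\[
X = X_{\theta^-} \qquad \text{and} \qquad Y_\theta = \Big( A(X_{\theta^-}), \, (X_{\theta'})_{\theta' \in P(\theta)} \Big).
\]
We call the resulting kernel $\hat\kappa_\theta$, and let $X_\theta$ be a sample from $\hat\kappa_\theta(\cdot \mid Y_\theta)$, drawn using fresh randomness. We must specify $g$ and $\pi$ in each case.

Let $\tau \in \T_2$. Each value of $(X_{\tau^-},Y_\tau)$ has probability at most $(t/N)(K_1/N)^{|P(\tau)|}$. So we may take $\pi(A,\vw) = |A|N^{-1-|P(\tau)|}$ and $g(A,\vw) = tK_1^{4k+2}/|A|$. This gives
\begin{equation}\label{eq:K2}
\hat\kappa_\tau(v \mid A,\vw) \le K_2 \cdot \one[v \in A]/|A|.
\end{equation}
Now let $\rho \in \T_3$. Given all of the $X_c$, the event $X_{\rho^-} = v$ has probability at most $K_1/N$. Together with~\eqref{eq:K2}, this shows that
\[
\Pr\big( X_{\rho^-} = v, \ (X_\tau)_{\tau \in P(\rho)} = \vu \big) \le \frac{K_1K_2^{4k+2}}{N} \, \pi'(\vu),
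\]
where
\[
\pi'(\vu) = \Ex \prod_{\tau \in P(\rho)} \frac{\one[u_\tau \in A(X_{\tau^-})]}{|A(X_{\tau^-})|}
\]
is a probability distribution. So we may take $\pi(A,\vu) = |A|\pi'(\vu)/N$ and $g(A,\vu) = K_1K_2^{4k+2}/|A|$. This gives
\begin{equation}\label{eq:K3}
\hat\kappa_\rho(v \mid A,\vu) \le K_3 \cdot \one[v \in A]/|A|.
\end{equation}

By Lemma~\ref{lem:redraw}, for every $\theta \in \T_2 \cup \T_3$ we have
\begin{equation}\label{eq:dominated}
\Pr(X_\theta = v) \le \Pr(X_{\theta^-} = v) \qquad \text{and} \qquad \Pr(X_\theta \text{ fails}) = O(k^2\gamma^3).
\end{equation}
Moreover, each $X_\theta$ which does not fail is joined in red to the vertices of all its parents. In order $1$ this holds by construction. If $\theta$ has order $2$ or $3$, then by induction and Lemma~\ref{lem:types}$(b)$, the vertices of the parents of $\theta$ are red neighbours of $X_{\theta^-}$. Hence $\hat\kappa_\theta(\cdot \mid A,\vu)$ is supported in $N_R(\vu)$, and the claim follows.

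\medskip
\noindent \textbf{Step 3: The expected load.} For $\theta \in \T_2 \cup \T_3$ set $\nu_\theta(v) = \Pr(X_\theta = v \mid \Omega)$, and for $\rho \in \T_3$ set $\kappa_\rho(\cdot \mid \vu) = \hat\kappa_\rho(\cdot \mid A(X_{\rho^-}),\vu)$. Given $\Omega$, the $X_\tau$ with $\tau \in \T_2$ are independent, so these objects are related as in Definition~\ref{def:scheme}. Let $\lambda$ be the corresponding load, which is a function of $\Omega$.

We bound $\Ex\lambda(v)$ using~\eqref{eq:dominated}, \eqref{eq:thin} and Lemma~\ref{lem:skeleton}. The even vertices of $S$ contribute at most $\delta2^n/|U| \le \delta$. By~\eqref{eq:omega}, the odd vertices contribute nothing if $v \notin W$. If $v \in W$, then those with flags $0$ and $1$ contribute at most
\[
2^n \sum_{j \ge 1} \delta^j \, \frac{2(2t)^{j+1}}{|W_0|} = O(\delta t^5) \qquad \text{and} \qquad 2^n\delta^{k-1} \, \frac{2(2t)^{k+1}}{|W_1|}
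\]
respectively. Both quantities are $o(1)$, by~\eqref{eq:params}.

\medskip
\noindent \textbf{Step 4: Choosing $\Omega$.} We apply Lemma~\ref{lem:loads} with $I = \T_0 \cup \T_2 \cup \T_3$. For a cell $c$, let $E_c$ be the event that $A(X_c)$ is small. For $\theta \in \T_2 \cup \T_3$, let $E_\theta$ be the event that $|\nu_\theta| < 1 - \gamma$, or that $X_{\theta^-}$ lies in a small part. (If $X_{\theta^-}$ fails, then $\nu_\theta = 0$.) By~\eqref{eq:dominated} and Markov's inequality, each of these events has probability at most $O(k^2\gamma^2) + K_1\eta \le \gamma$.

Write $\lambda = \sum_{\theta \in \T_2 \cup \T_3} s_\theta\nu_\theta$ by collecting the terms in its definition. All vertices of $S$ which contribute to $s_\theta$ lie in the cell $c(\theta)$, so $s_\theta \le 2^{n-D}$. Let $\V$ consist of the vertices $v$ of $G$ and the parts $A$ which are not small, and set
\[
Z_\theta(v) = s_\theta\nu_\theta(v) \cdot \one[E_\theta \text{ does not occur}] \qquad \text{and} \qquad Z_c(A) = \frac{2^{n-D}}{|A|} \cdot \one[X_c \in A],
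\]
with $Z_\theta(A) = Z_c(v) = 0$. By~\eqref{eq:K}, \eqref{eq:K2} and~\eqref{eq:K3}, these variables are at most $2^{-D/2}$. We have $\Ex Z(v) \le \Ex\lambda(v)$ and $\Ex Z(A) \le 2^n/|U| \le 1/(1+\eps)$.

The outcome $\Omega$ is generated by the $X_c$ and one independent random seed for each $\omega \in \T_1$. The objects with index $\theta$ depend only on the variables belonging to ancestors of $\theta$. So the family is $n^k$-local by Lemma~\ref{lem:types}$(d)$, and Lemma~\ref{lem:loads} applies. Fix an outcome given by that lemma, and set $A_c = A(X_c)$ and $A_* = W_1$.

For $\theta \in \T_2 \cup \T_3$, the measure $\nu_\theta$ is supported in the $\eta$-sparse part $A = A(X_{\theta^-})$, and its values are at most $K_3/|A|$. Hence $e_B(\nu_\theta,\nu_\theta) \le \eta K_3 = \gamma$. Since $E_\theta$ does not occur, we have $|\nu_\theta| \ge 1-\gamma$ and $K_3/|A| \le 2^D/N$. Together with Step~2, this shows that we have a scheme.

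Property~$(a)$ holds by Lemma~\ref{lem:drc} and~\eqref{eq:K}, as no $A_c$ is small. Property~$(b)$ holds since $Z(A) \le 1/(1+\eps) + 5/n \le 1 - \eps/2$. Property~$(c)$ follows from~\eqref{eq:K2} for $\theta \in \T_4$, and from~\eqref{eq:omega} and~\eqref{eq:dominated} for $\theta \in \T_3$. Finally, $(d)$ follows from Step~3, since $5/n \le \delta$.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:degree}}\label{sec:proof}

Once the skeleton has been embedded, the rest of the cube can be added greedily.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Apply Proposition~\ref{prop:scheme}, and then Proposition~\ref{prop:embed} with $\A$ consisting of $A_*$ and the distinct sets $A_c$. This embeds $S \times Q_{n-m}$. Each $x \in Q_m \setminus S$ has a zone $c$ (possibly $*$), and we shall embed all of the vertices $(x,y)$ in $A_c$, one at a time.

We claim that every neighbour of such a vertex $(x,y)$ is also sent to $A_c$. This is clear for $(x,y')$, so let $x'$ be a neighbour of $x$. If $x' \notin S$, then $x'$ has zone $c$. If $x' \in S$ is even, then $x$ is odd, so $c = c(x')$. If $x' \in S$ is odd, then $x$ is deep, so $c = *$ and $x'$ has flag $1$. In the last two cases the claim follows from Proposition~\ref{prop:scheme}$(c)$.

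As $A_c$ is $n^{-2}$-sparse, the embedded neighbours of $(x,y)$ have at most $|A_c|/n$ blue neighbours in $A_c$ in total. If $c$ is a cell, then the proportion of $A_c$ which is ever used is at most
\[
(1 - \eps/2) + 8\delta + 22/n \, < \, 1 - 1/n.
\]
If $c = *$, then by Lemma~\ref{lem:skeleton}, \eqref{eq:thin} and~\eqref{eq:params}, this proportion is at most $\delta^{k-1}n^{2t} + 2/5 + 22/n < 1/2$. So there is always an available image.
\end{proof}

It remains to handle colourings in which almost all red degrees are at most $(1+3\eps)2^n$. We show that such a colouring resembles Burr's, taking care that all losses are polynomial in $t$, and then find the cube in its largest class.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The theorem is trivial if $H$ has no edges, so let $\chi(H) = r+1 \ge 2$ and $\sigma = \sigma(H)$. Note that $v(H) \le t$. In view of~\eqref{eq:burr}, suppose for a contradiction that $G$ has $N = r(2^n-1) + \sigma$ vertices, no blue $H$ and no red $Q_n$. Then $G$ has no blue $K_t$, and no blue complete $(r+1)$-partite graph with $r$ parts of size $t$ and one of size $\sigma$. By Theorem~\ref{thm:degree}, the set $W$ of vertices of red degree at least $(1+3\eps)2^n$ has size less than $\eps2^n$.

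\medskip
\noindent \textbf{Step 1: A blue complete $r$-partite graph.} Set $L = t^5$. Choose disjoint, possibly empty sets $T_1,\ldots,T_r \subset V \setminus W$, each of size at most $2rL$ and with only blue edges between different sets, so that their union $T$ is as large as possible. We claim that $|T_i| \ge L$ for each $i$.

Set $T' = T \setminus T_i$. By counting red edges at $T'$, the number of vertices with more than $(2r-1)L$ red neighbours in $T'$ is at most
\[
\frac{2r(r-1)}{2r-1}(1+3\eps)2^n \le \Big( r - \frac13 \Big)2^n.
\]
So at least $2^n/4$ vertices outside $W \cup T'$ have at most $(2r-1)L$ red neighbours in $T'$. Since $|T'| \le 2t^7$, some $2rL$ of them have the same red neighbourhood in $T'$. Delete this neighbourhood, and replace $T_i$ by these $2rL$ vertices. Maximality gives $|T| \ge |T'| + L$, as claimed. We now shrink the sets so that $|T_i| = L$ for every $i$, and keep the name $T$ for their union.

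\medskip
\noindent \textbf{Step 2: Finding $r$ large, almost red sets.} Let $X$ consist of $T$ and the vertices with at least $t$ blue neighbours in every $T_i$. Fewer than $t$ vertices of $X \setminus T$ have any given blue neighbourhood in $T$, so $|X| = 2^{o(n)}$. Every vertex outside $X$ has more than $L - t$ red neighbours in some $T_i$. Let $U_i$ be the set of vertices outside $X$ which have more than $L-t$ red neighbours in $T_i$, and at most $L/3$ in $T \setminus T_i$. These sets are disjoint.

Let $R$ be the number of vertices outside $X \cup U_1 \cup \cdots \cup U_r$. Counting red edges at $T$ and at $T_i$ gives
\[
(N - |X|)(L-t) + RL/3 \le rL(1+3\eps)2^n \qquad \text{and} \qquad |U_i|(L-t) \le L(1+3\eps)2^n.
\]
Since $t/L = o(\eps)$, we obtain $R \le (9+o(1))r\eps2^n$ and $|U_i| \le (1+4\eps)2^n$. Hence $|U_i| \ge (1 - 14r\eps)2^n$ for every $i$.

Split $U_i$ into at most $2^{t^6}$ classes according to the neighbourhood in $T$. The union of any two classes has at least $L/3 \ge t$ common blue neighbours in each $T_j$ with $j \ne i$, and so contains no blue $K_{t,t}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, it spans at most
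\[
\tfrac12 (t-1)^{1/t}N^{2-1/t} + \tfrac12 (t-1)N \le 2N^{2-1/t}
\]
blue edges. As $N^{1/t} \ge 2^{t^{29}}$, the set $U_i$ spans at most $4^n/n^5$ blue edges. After deleting at most $2^{n+1}/n^2$ vertices from each $U_i$, we may therefore assume that
\begin{equation}\label{eq:Ui}
|U_i| \ge (1 - 15t^{-2})2^n \qquad \text{and} \qquad |N_B(v) \cap U_i| \le 2^n/n^3 \ \text{ for all } v \in U_i.
\end{equation}

\medskip
\noindent \textbf{Step 3: There are few red edges between the sets.} Let $d$ be the integer with $30t^{-2} \le 2^{-d} < 60t^{-2}$. Suppose that, for some $i \ne j$, there are $2^{n-d+1}$ disjoint red stars, each with its centre in $U_j$ and with $d$ leaves in $U_i$. Write $Q_n = Q_d \times Q_{n-d}$, and let $e_1,\ldots,e_d$ be the neighbours of $0$ in $Q_d$.

For each $y \in Q_{n-d}$ in turn, map $(0,y)$ to the centre of an unused star, and $(e_1,y),\ldots,(e_d,y)$ to its leaves. By~\eqref{eq:Ui}, at most $n(d+1)2^n/n^3 < 2^{n-d}$ stars would create a blue edge to a previously embedded neighbour, so we can keep all edges red. The remaining vertices of $Q_n$ have no neighbour of the form $(0,y)$, and we embed them greedily in $U_i$. This is possible because at each step fewer than $2^n - 2^{n-d} \le |U_i| - 15t^{-2}2^n$ vertices of $U_i$ are used, and at most $2^n/n^2$ are ruled out by blue edges. We obtain a red $Q_n$, which is a contradiction.

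For each ordered pair $(i,j)$, delete a maximal family of disjoint stars of this kind. Each $U_i$ loses $O(rd2^{n-d}) = o(2^n)$ vertices. We thus obtain sets $V_i \subset U_i$, each of size $\lceil 0.99 \cdot 2^n \rceil$, such that every vertex of $V_j$ has fewer than $d$ red neighbours in $V_i$ whenever $i \ne j$.

\medskip
\noindent \textbf{Step 4: Distributing the other vertices.} Choose $t$ vertices independently and uniformly from each $V_i$. With probability at least $1 - 2^{-n/2}$ they are distinct and form a blue complete $r$-partite graph. In that case they have at most $\sigma - 1$ common blue neighbours.

Call a vertex \emph{exceptional} if it has at most $|V_i|/n$ red neighbours in every $V_i$. Any $\sigma$ exceptional vertices would all be common blue neighbours of our sample with probability at least $1 - 2t^3/n$. So there are at most $\sigma - 1$ exceptional vertices. Call a vertex \emph{mixed} if it has at least $|V_i|/n^2$ blue neighbours in every $V_i$. A mixed vertex is a common blue neighbour of the sample with probability at least $n^{-2t^2}$. So the number of mixed vertices is at most $t/(n^{-2t^2} - 2^{-n/2}) = 2^{o(n)}$.

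Assign each vertex which is not mixed to an index $i$ for which it has fewer than $|V_i|/n^2$ blue neighbours in $V_i$. By~\eqref{eq:Ui}, we may assign all of $V_i$ to $i$. Assign each mixed vertex which is not exceptional to an index $i$ for which it has more than $|V_i|/n$ red neighbours in $V_i$. We have assigned at least $r(2^n-1)+1$ vertices. So, for some $i$, there is a set $V^* \supset V_i$ of exactly $2^n$ vertices assigned to $i$.

\medskip
\noindent \textbf{Step 5: A red cube spanning $V^*$.} Place the $2^{o(n)}$ mixed vertices of $V^*$ at even vertices of $Q_n$ with pairwise disjoint neighbourhoods. Embed these neighbourhoods greedily in $V_i$ using red edges, and embed the other odd vertices of $Q_n$ arbitrarily in $V_i$.

There remain $(1-o(1))2^{n-1}$ even vertices $x$, and equally many unused vertices $v \in V^*$. Call $x$ and $v$ \emph{compatible} if $v$ is joined in red to the images of all neighbours of $x$. Each $v$ is incompatible with at most $n \cdot |V_i|/n^2$ vertices $x$. By~\eqref{eq:Ui}, each $x$ is incompatible with at most $0.01 \cdot 2^n + 2^n/n^2$ vertices $v$. So every vertex is compatible with more than half of the other side, and Hall's theorem gives a perfect matching of compatible pairs. This completes a red $Q_n$, and the contradiction proves the theorem.
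\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The upper bound follows from Theorem~\ref{thm:main}. For the lower bound, set $n = \lfloor s/15 \rfloor$, and colour each edge of a complete graph on $p = \lfloor 2^{4n/3} \rfloor$ vertices red independently with probability $1/8$, and blue otherwise. The expected numbers of red copies of $Q_n$ and blue copies of $K_s$ are at most
\[
\big( p \cdot 8^{-n/2} \big)^{2^n} \qquad \text{and} \qquad \big( p \cdot (7/8)^{(s-1)/2} \big)^s \le \big( p \cdot 2^{-1.4n} \big)^s
\]
respectively, and both tend to zero. Hence $r(K_s,Q_n) > p > s2^n$, and so $n_0(s) \ge n+1 > s/15$.
\end{proof}

\end{document}
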